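\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{center}
{\Large\bf Quark Mass Matrix Structure and Symmetry}\\[.1in]
{\Large\bf for a Right Unitarity Triangle}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Koide's minimal radius hypothesis gives $\alpha=90^\circ$ for the CKM unitarity triangle. We investigate how accurately a texture with fixed phases and independent moduli can enforce this value. We prove that no $CP$ violating $3\times3$ texture with massive quarks implies an exact relation among the CKM parameters alone, and that $\alpha=90^\circ$ cannot be enforced exactly with any number of vector-like singlet or doublet quarks. We then find a texture with one vector-like quark whose only prediction is the exact sum rule
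$m_c^2(m_t^2-m_u^2)^2\cot\alpha+m_u^2(m_t^2-m_c^2)^2\cot\beta+m_t^2(m_c^2-m_u^2)^2\cot\gamma=0$.
It gives $\alpha=90.0009^\circ$, whereas the familiar textures with a phase $\pi/2$ miss $90^\circ$ by about $1^\circ$. For a diagonal down-quark matrix and vector-like up singlets, this sum rule is the only way to control the deviation by the mass ratios alone. A renormalizable model with $Z_2^6$ and $CP$ symmetries enforces it at tree level, without vacuum alignment and with a real quark mass determinant.
\end{abstract}

\section{Introduction}

Measurements of $B$ decays now fix the shape of the unitarity triangle to within a few degrees. The current averages \cite{PDG}, as quoted in Ref.~\cite{AFHM}, are
\begin{equation}
\beta=22.6^\circ\pm0.5^\circ,\qquad
\gamma={66.4^\circ}^{+2.7^\circ}_{-2.8^\circ},
\label{data}
\end{equation}
so that $\alpha=91.0^\circ\pm2.8^\circ$. In terms of the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$, the sides are $z_i=V_{id}V_{ib}^*$, with $z_u+z_c+z_t=0$, and the angles are
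\begin{equation}
\alpha=\Arg\Big[-\frac{z_t}{z_u}\Big],\qquad
\beta=\Arg\Big[-\frac{z_c}{z_t}\Big],\qquad
\gamma=\Arg\Big[-\frac{z_u}{z_c}\Big].
\label{angles}
\end{equation}
We ask which mass matrices can make $\alpha$ a right angle.

Koide \cite{Koide} proposed that the CKM phase minimizes the circumradius $R=|z_c|/(2\sin\alpha)$ of the triangle at fixed rotation angles. In two of the nine phase conventions he obtained $\alpha=90^\circ$, and from one of them he inferred quark and lepton mass matrices. Their phase had to be set by the hypothesis. He left open both the meaning of the hypothesis and the symmetry behind the matrices. Two of his mass relations have since failed: $\sqrt{m_u/m_t}$ is now $0.0027$, against $|V_{ub}|\simeq0.0038$, and his $|U_{13}|=0.012$ or $0.049$ lies far below the measured $0.15$. The right angle is still consistent with the data.

The usual route to $\alpha\simeq90^\circ$ combines texture zeros with real and imaginary entries \cite{FX,MS,AKMS}, which can be derived from discrete symmetries \cite{AKLS}. In the best known textures the phase $\pi/2$ is essentially the Fritzsch-Xing phase, which differs from $\alpha$ by $1.1^\circ$ \cite{Xing}. Harrison and Scott \cite{HS} obtained $\alpha\simeq\pi/2$ and $\beta\simeq\pi/8$ from a constrained Hermitian texture (see also Ref.~\cite{GX}). The most systematic study is that of Arkani-Hamed, Figueiredo, Hall and Manzari \cite{AFHM}, who scanned all textures with nine non-zero entries. In most of them the texture phase equals an angle of the triangle at leading order, with calculable corrections. They left textures with more entries, and the ultraviolet origin of the textures, to future work.

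In Sec.~2 we prove that such corrections are unavoidable, whatever the number of entries or of vector-like quarks. In Sec.~3 we find a mass matrix form for which the correction is known exactly and is only $0.0009^\circ$, and we show in what sense it is optimal. In Sec.~4 we derive this form from a symmetry. Sec.~5 applies it to the leptons, and Sec.~6 contains concluding remarks.

\section{Limits on an exact ansatz for the unitarity triangle}

By a \emph{texture} we mean a set of Yukawa and mass matrices in which every entry either vanishes or has a prescribed phase and a free modulus. The moduli, collectively called $x$, are independent. Thus Hermitian and symmetric ans\"atze, which tie moduli together, are not included. We write $H_f=Y_fY_f^\dagger$ ($f=u,d$) for the light quarks, and $V=U_u^\dagger U_d$. We always assume that for generic $x$ the masses in each sector are non-zero and distinct, and that the Jarlskog invariant $J$ is non-zero.

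Surveys of texture zeros have indicated that they have little power to fix mixing parameters \cite{Low,LG}. The two statements below allow the phases to be fixed as well, at any values.

\medskip\noindent
{\bf (A)} \emph{For any texture of two $3\times3$ matrices $Y_u$ and $Y_d$, the CKM matrices obtained from any open set of moduli fill a four-dimensional region. Hence the texture implies no exact relation among the CKM parameters alone.}
\medskip

Suppose the contrary. The image of a small ball of moduli is then a semialgebraic set without interior. It therefore lies in the zero set of a non-zero polynomial $F$ in the four independent $|V_{ij}|^2$. Let $\widetilde F\neq0$ be the product of $F$ over the 36 relabelings of rows and columns. We have
\begin{equation}
|V_{ij}|^2=\Tr(P^u_iP^d_j),\qquad
P^f_i=\prod_{k\neq i}\frac{H_f-h^f_k}{h^f_i-h^f_k},
\label{proj}
\end{equation}
where $h_i^f$ are the eigenvalues of $H_f$. Being symmetric in the eigenvalues, $\widetilde F$ is a rational function of $x$. It thus vanishes for all real $x$ with non-degenerate masses, even when some moduli are zero. For a contradiction, it suffices to find a subtexture whose CKM matrices fill an open set.

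Since $\det Y_f\not\equiv0$, we can permute and rephase the right-handed fields so that all diagonal entries are positive. We draw a graph on the vertices $1,2,3$, with an edge of color $f$ for each off-diagonal entry $Y^f_{ij}$. The edge carries the phase of $Y^f_{ij}$ from $i$ to $j$, and the opposite phase from $j$ to $i$. We call a cycle complex if its total phase $\theta$ has $\sin\theta\neq0$. The graph is connected, since otherwise $V$ has a zero. It has a complex cycle of length two or three, since otherwise all entries can be made real. Up to relabeling the vertices and exchanging $u\leftrightarrow d$, there are three cases.

(i) There is a complex triangle. Two of its edges have the same color, and we take them to be $d$-edges on $12$ and $23$. We keep only this triangle.

(ii) There is a complex cycle of length two with both colors. We take it on $12$, and keep it together with one edge that reaches vertex 3, which we take to be a $d$-edge on $23$.

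(iii) Neither occurs. Then we may assume that $Y^d_{12}$ and $Y^d_{21}$ form a complex cycle. Any other path from 1 to 2 would form a cycle of type (i) or (ii) with one of these two edges. So there is no $u$-edge on $12$, and vertex 3 is joined to only one vertex, say 2. If $Y^d_{32}=0$, then $H^u_{12}=H^u_{13}=H^d_{13}=0$ and $H^u_{23}H^d_{32}$ is real, which gives $J=0$. Therefore $Y^d_{32}\neq0$, and we keep $Y^d_{12}$, $Y^d_{21}$ and $Y^d_{32}$.

Now scale the retained edges on $12$ and $23$ by $\varepsilon$, and that on $13$ by $\varepsilon^2$. Put
\begin{equation}
w^f_{ij}=\frac{H^f_{ij}}{h^f_j-h^f_i},\qquad
\kappa=\frac{h^d_2-h^d_1}{h^d_3-h^d_1},
\end{equation}
where $h_i^f=(Y^f_{ii})^2$ at $\varepsilon=0$. In all three cases $w^u_{23}=0$. To leading order in $\varepsilon$, perturbation theory gives
\begin{equation}
V_{12}=w^d_{12}-w^u_{12},\quad
V_{23}=w^d_{23},\quad
V_{13}=w^d_{13}-w^u_{13}+(\kappa w^d_{12}-w^u_{12})w^d_{23}.
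\end{equation}
If both $Y^d_{12}$ and $Y^d_{32}$ are retained, $H^d_{13}$ contains the term $Y^d_{12}Y^{d*}_{32}$, and we set $\kappa'=\kappa h_3^d/h_2^d$. Otherwise we set $\kappa'=\kappa$. The rephasing invariant $\zeta=V_{13}V_{22}/(V_{12}V_{23})$ then tends to
\begin{equation}
\text{(i)}\ \ \kappa'+\xi e^{i\theta},\qquad
\text{(ii)}\ \ 1+\frac{\kappa'-1}{1-\xi e^{i\theta}},\qquad
\text{(iii)}\ \ \kappa+\frac{\kappa'-\kappa}{1+\xi e^{i\theta}},
\end{equation}
for a suitable orientation of the cycle. The real variable $\xi$ is proportional to the modulus of the $13$ edge, of the $u$-edge, or of $Y^d_{21}$, respectively.

In each case, at $\xi=0$, the derivative $\partial\zeta/\partial h_1^d=\partial\kappa'/\partial h_1^d$ is real and non-zero, while $\partial\zeta/\partial\xi$ is a non-zero real multiple of $e^{i\theta}$. So $(h^d_1,\xi)\mapsto\zeta$ has rank two for small $\xi\neq0$. At fixed $h_1^d$ and $\xi$, the two remaining off-diagonal moduli rescale $|V_{12}|$ and $|V_{23}|$ independently. The map to $(|V_{12}|/\varepsilon,\,|V_{23}|/\varepsilon,\,\zeta)$ is analytic in $\varepsilon$ and has rank four at $\varepsilon=0$, hence also for small $\varepsilon\neq0$. This proves (A).

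\medskip
Next we add any number of heavy vector-like doublets and singlets with the ordinary quark charges,
\begin{equation}
-\mathcal{L}=\bar Q_L\cY_uu_R\tilde\Phi+\bar Q_L\cY_dd_R\Phi
+\bar Q_L\cM_QQ_R+\bar U_L\cM_uu_R+\bar D_L\cM_dd_R+\text{h.c.}
\end{equation}
Here $\Phi$ is the Higgs doublet. The matrices $\cM$ have full rank, and the light fields span the three-dimensional kernels of $\cM_Q^\dagger$ and $\cM_f$. Let $\Pi_Q$ and $\Pi_f$ be the orthogonal projectors on these kernels; they are rational in $x$. Tree-level matching to the Standard Model gives
\begin{equation}
Y_f=\Pi_Q\cY_f\Pi_f .
\label{match}
\end{equation}
Higgs couplings of $Q_R$ to $U_L$ or $D_L$ do not enter Eq.~(\ref{match}).

\medskip\noindent
{\bf (B)} \emph{For any texture of $\cY_f$, $\cM_Q$ and $\cM_f$, no angle of any unitarity triangle can have a constant value other than $60^\circ$ on an open set of moduli.}
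\medskip

We begin with a lemma. Let $\psi_k$ be the three light eigenvectors of $H_u$, with eigenvalues $h_k$. Multiply all entries that involve the doublet $Q_{La}$ by a real factor $\xi$. \emph{If $h_1$ continues to a rational function $\lambda(\xi)$, and $\psi_{1a}\neq0$, then $\psi_{2a}=\psi_{3a}=0$.}

To see this, absorb $\xi$ into $Q_{La}$. The new eigenvalues are then the stationary values of
$\psi^\dagger H_u\psi/[\psi^\dagger\psi+(\xi^{-2}-1)|\psi_a|^2]$
on the original light space. They are the roots of
\begin{equation}
\prod_k(h_k-\lambda)\left[1-\frac{1-\xi^2}{\xi^2}\,g(\lambda)\right]=0,\qquad
g(\lambda)=\sum_k\frac{\lambda|\psi_{ka}|^2}{h_k-\lambda}.
\end{equation}
Since $h_1\psi_{1a}\neq0$, the value $h_1$ is not a root for $\xi^2\neq1$. So $\lambda(\xi)$ is not constant, and $g(\lambda(\xi))=\xi^2/(1-\xi^2)$ identically. Degrees of rational functions multiply under composition, so $\deg g\cdot\deg\lambda=2$. A real rational function of degree one takes negative values, whereas $\lambda(\xi)\geq0$ for real $\xi\neq0$. Hence $\deg g=1$. But $\deg g$ is the number of non-zero $\psi_{ka}$, which proves the lemma. The same argument applies to right-handed fields with $Y_u^\dagger Y_u$, and to the down sector.

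We work on a small connected set of generic moduli, where the eigenvalues are analytic. Their cubic equations have coefficients in the field $\mathbb{R}(x)$ of rational functions. Let $E_f=\mathbb{R}(x)(h^f_1,h^f_2,h^f_3)$.

Suppose that the up cubic has a root in $E_d$, and call it $h^u_1$. Rescaling a right-handed up field leaves the $h^d_j$ unchanged, so $h_1^u$ is rational in the scale factor. By the lemma, the support $S$ of its right-handed eigenvector is disjoint from the supports of the other two. If $\pi_S$ is the coordinate projector on $S$, then $h_1^u=\Tr(\pi_SY_u^\dagger Y_u)$. There are finitely many sets $S$, so one such formula holds on an open set, and $h_1^u\in\mathbb{R}(x)$. We may now apply the lemma to the doublets. It shows that $P^u_1$ is the restriction of a coordinate projector to the light space.

If the down cubic also had a root in $E_u$, the same would hold for one of the $P^d_j$. Coordinate projectors commute, so we would have $|V_{1j}|=0$ or $1$, and $J=0$. Therefore one of the cubics, say the up cubic, is irreducible over the field of the other. Its Galois group over $E_d$ permutes $u,c,t$ transitively and fixes $d,s,b$.

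Label the nine angles of the unitarity triangles as $\phi_{ij}$, by the row $i$ and column $j$ that do not enter them. If $k,l$ are the other rows and $m,n$ the other columns, then
\begin{equation}
2|J|\cot\phi_{ij}=|V_{ij}|^2-|V_{km}|^2|V_{ln}|^2-|V_{kn}|^2|V_{lm}|^2 .
\end{equation}
Also, $J^2$ is a polynomial in the $|V_{ij}|^2$ that is unchanged by relabeling. By Eq.~(\ref{proj}), the Galois group permutes $\cot^2\phi_{uj}$, $\cot^2\phi_{cj}$ and $\cot^2\phi_{tj}$ transitively. If one of them is constant, all three are equal. These are the angles of a single non-degenerate triangle, which must then be equilateral. This proves (B).

Thus a texture can give neither $\alpha=90^\circ$ nor $\beta=22.5^\circ$ exactly. The proof also suggests what to look for instead: a relation which is symmetric in $u,c,t$, and which singles out $\alpha$ only through the mass hierarchy.

\section{Quark mass matrix form}

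We take the basis $Y_d=\diag(y_d,y_s,y_b)$. Write $H=H_u=V^\dagger\diag(h_u,h_c,h_t)V$, with $h_i\propto m_i^2$, and $K=H^{-1}$. Consider the rephasing invariant
\begin{equation}
X=-H_{31}K_{13}=-\sum_{i,j}\frac{h_i}{h_j}z_iz_j^*
=-\sum_{i\neq j}\Big(\frac{h_i}{h_j}-1\Big)z_iz_j^* ,
\end{equation}
where the last step uses $\sum_iz_i=0$. (Yang \cite{Yang} has used invariants of a mass matrix and its inverse to approximate the standard CKM phase.) We take $J>0$; the other sign follows by complex conjugation. Eq.~(\ref{angles}) gives
\begin{equation}
-z_tz_u^*=J(\cot\alpha+i),\quad
-z_cz_t^*=J(\cot\beta+i),\quad
-z_uz_c^*=J(\cot\gamma+i).
\end{equation}
Combining the terms $(i,j)$ and $(j,i)$, we obtain the identity
\begin{equation}
\begin{split}
\frac{h_uh_ch_t}{J}\,X={}&h_c(h_t-h_u)^2\cot\alpha+h_u(h_t-h_c)^2\cot\beta+h_t(h_c-h_u)^2\cot\gamma\\
&+i\,(h_t-h_c)(h_t-h_u)(h_c-h_u).
\end{split}
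\label{identity}
\end{equation}
Therefore $\re X=0$ is equivalent to the sum rule
\begin{equation}
m_c^2(m_t^2-m_u^2)^2\cot\alpha+m_u^2(m_t^2-m_c^2)^2\cot\beta+m_t^2(m_c^2-m_u^2)^2\cot\gamma=0 .
\label{sumrule}
\end{equation}

We now seek a texture in which $H_{31}$ and $K_{13}$ each consist of a single term. We introduce one vector-like up singlet and take
\begin{equation}
\begin{pmatrix}\cY_u\\ \cM_u\end{pmatrix}=
\left(\begin{array}{cccc}
y_1&p_1&0&0\\
0&y_2&p_2&0\\
0&0&y_3&0\\ \hline
0&iM_2&M_3&M_4
\end{array}\right),\qquad
Y_d=\diag(y_d,y_s,y_b),
\label{texture}
\end{equation}
with real non-zero parameters. This is a special case of the Nelson-Barr structure \cite{NB} in the minimal form of Bento, Branco and Parada \cite{BBP}. The prediction comes from the additional zeros.

\medskip\noindent
{\bf (C)} \emph{The texture (\ref{texture}) obeys the sum rule (\ref{sumrule}) for all values of its parameters. Conversely, it reproduces any non-zero, non-degenerate quark masses and any CKM matrix with $J\neq0$ that obey the sum rule.}
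\medskip

Let $Y_0$ be the bidiagonal $3\times3$ block of $\cY_u$. Put $B=(0,iM_2,M_3)$ and $M^2=M_2^2+M_3^2+M_4^2$. Eq.~(\ref{match}) gives
\begin{equation}
H=Y_0NY_0^T,\qquad N=1-\frac{B^\dagger B}{M^2}.
\end{equation}
The first row of $N$, and so of $N^{-1}$, is $(1,0,0)$. The first column of $Y_0^{-1}$ is $(1/y_1,0,0)^T$. Hence
\begin{equation}
H_{31}=y_3p_1N_{32}=-i\,y_3p_1\frac{M_2M_3}{M^2},\qquad
K_{13}=\frac{(Y_0^{-1})_{13}}{y_1}=\frac{p_1p_2}{y_1^2y_2y_3},
\end{equation}
and
\begin{equation}
X=i\,\frac{p_1^2p_2}{y_1^2y_2}\,\frac{M_2M_3}{M^2}.
\end{equation}
This is imaginary and non-zero, which proves the first part. No expansion in mixing angles or in ratios of the $M_i$ has been made. If $iM_2$ is replaced by $e^{i\theta}M_2$, the same calculation gives $\Arg X=\theta$ modulo $\pi$.

For the converse, let $H$ be positive definite with $X$ imaginary. Since $J\neq0$, no off-diagonal element of $K$ vanishes, and we can rephase so that $K_{12}<0<K_{13}$. Define
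\begin{equation}
r_1=-\frac{K_{12}}{K_{11}},\quad r_2=-\frac{K_{13}}{K_{12}},\quad
T=\begin{pmatrix}1&r_1&0\\0&1&r_2\\0&0&1\end{pmatrix},\quad
G=T^{-1}H(T^{-1})^T .
\end{equation}
The first row of $T^{-1}$ is the first row of $K$ divided by $K_{11}$. It follows that $G_{12}=G_{13}=0$. Then $H_{31}=r_1G_{32}$, so $G_{32}$ is imaginary. By positivity, $0<|G_{32}|^2<G_{22}G_{33}$. We can therefore choose the $M_i$ so that
\begin{equation}
\frac{M_2M_3}{\sqrt{(M_2^2+M_4^2)(M_3^2+M_4^2)}}=\frac{iG_{32}}{\sqrt{G_{22}G_{33}}}.
\end{equation}
With $y_k=\sqrt{G_{kk}/N_{kk}}$ and $Y_0=T\diag(y_1,y_2,y_3)$ we recover $H=Y_0NY_0^T$. This proves (C).

For acute $\beta$ and $\gamma$, the sum rule implies
\begin{equation}
0<-\cot\alpha<\frac{m_u^2}{m_c^2}\cot\beta+\frac{m_c^2}{m_t^2}\cot\gamma ,
\label{bound}
\end{equation}
and the upper bound is nearly saturated for hierarchical masses. We use $m_u/m_t=7.31\times10^{-6}$ and $m_c/m_t=3.68\times10^{-3}$ at $\mu=m_Z$ \cite{HZ,GX}. With $\beta$ from Eq.~(\ref{data}), the two terms are $9.5\times10^{-6}$ and $5.6\times10^{-6}$. We obtain
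\begin{equation}
\alpha=90.0009^\circ,\qquad \gamma=67.4^\circ\pm0.5^\circ .
\label{prediction}
\end{equation}
The circumradius exceeds Koide's minimum $|z_c|/2$ by only one part in $10^{10}$. With $|V_{cd}|=0.2250$ and $|V_{cb}|=0.0419$ we also find $|V_{ub}|=0.00372$ and $|V_{td}|=0.0087$. The global fit values are $0.00376\pm0.00009$ and $0.0086\pm0.0002$ \cite{PDG,GX}. One solution for the parameters is approximately
\begin{equation}
y_1\simeq y_u,\quad
(y_2,y_3,p_1,p_2)\simeq(0.08,\,1.1,\,0.02,\,0.02)\,y_t,\quad
M_2:M_3:M_4\simeq2:1:0.085 .
\end{equation}

The bound (\ref{bound}) is so small because it contains no inverse power of a mixing angle. This property characterizes the sum rule. Call a texture \emph{uniformly right} if $\alpha\to90^\circ$ along every sequence of moduli for which $m_u/m_c\to0$, $m_c/m_t\to0$, and the shape of the triangle has a non-degenerate limit.

\medskip\noindent
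{\bf (D)} \emph{Let $Y_d=\diag(y_d,y_s,y_b)$, and let the up sector be any texture with any number of vector-like singlets. The texture is uniformly right if and only if it obeys Eq.~(\ref{sumrule}) identically. This requires at least one vector-like quark.}
\medskip

Sufficiency follows by solving Eq.~(\ref{sumrule}) for $\cot\alpha$. For necessity, we eliminate $z_c$ and write
\begin{equation}
H_{31}=(h_t-h_c)(z_t-\eta_1z_u),\qquad
K_{31}=(h_u^{-1}-h_c^{-1})(z_u-\eta_2z_t),
\label{linear}
\end{equation}
where $\eta_1=(h_c-h_u)/(h_t-h_c)$ and $\eta_2=h_u/(h_t\eta_1)$. Take any point of the texture with $J\neq0$, and multiply $\cY_u$ from the left by $D=\diag(\varepsilon^2,\varepsilon,1)$. This stays within the texture and sends $H$ to $DHD$. As $\varepsilon\to0$, in terms of the original $H$ and $K$, we have $h_t\to H_{33}$ and $h_u/\varepsilon^4\to1/K_{11}$. The determinant then shows that $h_c$ is of order $\varepsilon^2$. Thus $\eta_1,\eta_2\to0$, and Eq.~(\ref{linear}) gives
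\begin{equation}
\frac{z_t}{\varepsilon^2}\to\frac{H_{31}}{H_{33}},\qquad
\frac{z_u}{\varepsilon^2}\to\frac{K_{31}}{K_{11}} .
\end{equation}
The limiting triangle has $\alpha=\Arg X$, and it is non-degenerate because $\im X\neq0$. A uniformly right texture must therefore have $\re X=0$.

Finally, suppose that there is no vector-like quark, and that
\begin{equation}
\det H\,\re X=H_{22}|H_{13}|^2-\re(H_{12}H_{23}H_{31})
\label{poly}
\end{equation}
vanishes identically. Since $J\neq0$ requires $H_{13}\neq0$, rows 1 and 3 of $Y_u$ share a column $j$. When their other entries are set to zero, the right side of Eq.~(\ref{poly}) becomes $|Y_{1j}Y_{3j}|^2\sum_{k\neq j}|Y_{2k}|^2$. So row 2 has an entry only in column $j$, and this also makes $j$ the only shared column. Then $H_{12}H_{23}H_{31}=|Y_{1j}Y_{2j}Y_{3j}|^2$ is real, and $J=0$. This contradiction proves (D).

As an illustration, take the nine-entry texture with diagonal $Y_d$ and $Y^u_{21}=Y^u_{22}=Y^u_{31}=0$. Here $Y_{13}Y_{33}^*=H_{12}H_{23}/H_{22}$ and $Y_{12}Y_{32}^*=-K_{13}\det H/H_{22}$. Its phase thus differs from $\Arg X$ by
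\begin{equation}
|\Arg(H_{12}H_{23}H_{31})|\simeq\frac{m_c^2}{m_t^2}\,\frac{J}{|V_{td}V_{ts}|^2}\simeq0.19^\circ .
\end{equation}
This also vanishes with $m_c/m_t$, but the small mixing angles make it about 200 times larger than the deviation in Eq.~(\ref{prediction}).

\section{Symmetry behind the mass matrix form}

Texture zeros can be imposed by Abelian symmetries \cite{GJLT}, and a real vacuum value of a $CP$-odd field can supply a phase $\pi/2$ \cite{Kuchimanchi}. Here we must also ensure that the heavy fields induce no kinetic mixing that spoils the form (\ref{texture}).

We take the group $Z_2^6$. A fermion at site $s$ is odd under the $s$-th factor only. The quark fields are
\begin{equation}
\begin{array}{l|cccccc}
\text{site}&1&2&3&4&5&6\\ \hline
\text{left-handed doublets}&Q_1&Q_2&Q_3&Q_4&&\\
\text{right-handed doublet}&&&&&&Q_R\\
\text{right-handed up singlets}&u_0,\,u_1&u_2&u_3&u_4&u_5&\\
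\text{left-handed up singlets}&U_1&&U_3&&U_5&\\
\text{right-handed down singlets}&d_1&d_2&d_3&&&
\end{array}
\end{equation}
This amounts to three families, three vector-like singlets and one vector-like doublet. The single Higgs doublet is neutral under $Z_2^6$. We add six real gauge singlets $S_{12}$, $S_{34}$, $S_{25}$, $S_{45}$, $S_{26}$ and $S_{46}$, where $S_{st}$ is odd under the factors $s$ and $t$. We impose $CP$, with $S_{25}$ odd and the other singlets even.

The most general renormalizable Yukawa and mass terms are
\begin{equation}
\begin{split}
-\mathcal{L}={}&\Big(k_0\bar Q_1u_0+\sum_{s=1}^4k_s\bar Q_su_s\Big)\tilde\Phi+\sum_{s=1}^3k'_s\bar Q_sd_s\Phi\\
&+\bar U_1(m_1u_1+g_{12}S_{12}u_2)+\bar U_3(m_3u_3+g_{34}S_{34}u_4)\\
&+\bar U_5(m_5u_5+ig_{25}S_{25}u_2+g_{45}S_{45}u_4)\\
&+(g_{26}S_{26}\bar Q_2+g_{46}S_{46}\bar Q_4)Q_R+\text{h.c.},
\end{split}
\label{model}
\end{equation}
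with all parameters real. A term $\bar U_1u_0$ has been removed by a real rotation of $(u_0,u_1)$.

The only $Z_2^6$-invariant monomial of degree at most four that is odd in some singlet is $S_{25}S_{45}S_{46}S_{26}$, and $CP$ forbids it. The potential is therefore a quadratic polynomial in the $S_{st}^2$ and $\Phi^\dagger\Phi$. For negative singlet mass terms, positive self-couplings and small enough mixed couplings, all six singlets have non-zero vacuum values. This is an open region of parameters, and nothing more is required of the vacuum. Since the fields are real, there is no phase to align. The non-zero product $S_{25}S_{45}S_{46}S_{26}$ breaks $CP$ spontaneously.

The light fields lie in the common kernel of the heavy mass terms. The terms with $U_1$, $U_3$ and $Q_R$ each give one real constraint, and they act on disjoint pairs of fields. Their solutions are
\begin{equation}
\begin{split}
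&(u_1,u_2)=(\sin\omega_1,\cos\omega_1)\,\hat u_2,\qquad
(u_3,u_4)=(\sin\omega_3,\cos\omega_3)\,\hat u_3,\\
&(Q_2,Q_4)=(\cos\omega_Q,\sin\omega_Q)\,\hat Q_2 .
\end{split}
\end{equation}
Because the pairs are disjoint, the hatted fields have canonical kinetic terms. With rows $(Q_1,\hat Q_2,Q_3,U_5)$ and columns $(u_0,\hat u_2,\hat u_3,u_5)$, the remaining terms are exactly of the form (\ref{texture}), with
\begin{equation}
\begin{array}{lll}
y_1=k_0,& y_2=k_2\cos\omega_1\cos\omega_Q,& y_3=k_3\sin\omega_3,\\[2pt]
p_1=k_1\sin\omega_1,& p_2=k_4\cos\omega_3\sin\omega_Q,&\\[2pt]
M_2=g_{25}\langle S_{25}\rangle\cos\omega_1,& M_3=g_{45}\langle S_{45}\rangle\cos\omega_3,& M_4=m_5,
\end{array}
\end{equation}
and $Y_d=\diag(k_1',\,k_2'\cos\omega_Q,\,k_3')$. A kernel may be found one constraint at a time, so no hierarchy among the heavy masses has been assumed.

Thus the sum rule (\ref{sumrule}) holds at tree-level matching for all non-zero couplings, provided that the entries of $Y_d$ are ordered as $d,s,b$. (If another quark occupies the second place, the relation applies to another triangle.) By (C), the other nine quark parameters remain free.

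The only complex entry of the full mass matrix lies in the row $U_5$, and the column $u_5$ has its only entry $m_5$ in the same row. Expanding along this column shows that the determinant is real. The strong $CP$ phase is therefore $0$ or $\pi$ at tree level, according to a sign, as in Refs.~\cite{NB,BBP}.

\section{Application to the lepton sector}

For Dirac neutrinos with conserved lepton number, the model (\ref{model}) can be copied with charged leptons in place of up quarks and neutrinos in place of down quarks. We assume, as a discrete choice, that $\nu_2$ takes the place of the $s$ quark. The sides of the triangle are then $z_\ell=U_{\ell1}U_{\ell3}^*$, where $U$ is the lepton mixing matrix. By Eq.~(\ref{linear}), the condition $\re X=0$ reads
\begin{equation}
(1+\eta_1\eta_2)\re(z_\tau z_e^*)=\eta_1|z_e|^2+\eta_2|z_\tau|^2 ,
\end{equation}
with $\eta_1\simeq m_\mu^2/m_\tau^2=0.0035$ and $\eta_2\simeq m_e^2/m_\mu^2\simeq2\times10^{-5}$.

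In the standard parametrization, $z_e=c_{12}c_{13}s_{13}e^{i\delta}$ and $z_\tau=c_{23}c_{13}(s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta})$. Neglecting $\eta_2$, we obtain
\begin{equation}
\cos\delta=s_{13}\cot\theta_{12}\cot\theta_{23}\Big(1+\frac{\eta_1}{c_{23}^2}\Big).
\end{equation}
The leading term is just the condition for a right leptonic triangle; related conjectures appear in Refs.~\cite{Xing,Mimura}. For the representative values $s_{12}^2=0.309$, $s_{13}^2=0.022$ and $s_{23}^2=0.47$--$0.56$, we find $|\delta|\simeq76^\circ$--$79^\circ$ for either mass ordering. The three mixing angles are inputs here, and the sign of $\delta$ is not predicted.

\section{Concluding remarks}

We have shown that zeros and fixed phases cannot make the unitarity triangle exactly right, with or without vector-like singlets and doublets. They can, however, enforce the exact sum rule (\ref{sumrule}), whose deviation from a right angle is $1.5\times10^{-5}$ radians. Within the class considered in (D), no uniformly right texture does better. Koide's minimal radius condition then need not be postulated. To one part in $10^{10}$, it follows at tree level from the symmetry of Sec.~4 and the up-quark mass hierarchy.

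The sum rule holds at the scale of the heavy quarks. The angle $\alpha$ is known to be very stable under renormalization group evolution \cite{Xing,LX}, but at the present accuracy the effect should be estimated. Keeping only the top-quark term of the one-loop equations, we have
\begin{equation}
16\pi^2\frac{dV_{kj}}{d\ln\mu}=-\frac32\,y_t^2\sum_{l\neq j}\frac{m_j^2+m_l^2}{m_j^2-m_l^2}\,V_{kl}V_{tl}^*V_{tj},
\qquad j,l\in\{d,s,b\}.
\end{equation}
The phases of $V_{td}$ and $V_{tb}$ do not change. By unitarity, neither do those of $V_{ud}$ and $V_{ub}$ when the mass factors are replaced by $\pm1$. The main remainder comes from $l=s$ in $V_{ub}$, and gives
\begin{equation}
\left|\frac{d\alpha}{d\ln\mu}\right|\simeq\frac{3y_t^2}{16\pi^2}\,\frac{m_s^2}{m_b^2}\,\frac{J}{|V_{ub}|^2}\simeq1.5\times10^{-5}\,y_t^2 .
\end{equation}
This amounts to at most about $0.03^\circ$, even from the Planck scale. We have not calculated the finite loop corrections at the heavy thresholds, either to $\alpha$ or to the strong $CP$ phase. They depend on couplings that the quark data do not fix.

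In practice, the test of the model is $\beta+\gamma=90^\circ$. A measurement of this sum to a few tenths of a degree would distinguish it from the textures with a shift of $1^\circ$. The model does not explain the mass hierarchy, the sizes of the mixing angles, or the value of $\beta$. By (B), fixing $\beta=\pi/8$ exactly would need relations among the moduli, such as a non-Abelian symmetry might provide. Whether such relations can be combined with the form (\ref{texture}) remains open.

\end{document}
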